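\documentclass[10pt,journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfa}{\boldsymbol{\mathsf{a}}}
\newcommand{\sfm}{\boldsymbol{\mathsf{m}}}
\newcommand{\im}{\mathrm{Im}}
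\newcommand{\Error}{\mathrm{Error}}
\newcommand{\e}{\varepsilon}
\newcommand{\eop}{\hfill$\blacksquare$}

\title{A Short Proof of the Slepian-Wolf and Broadcast Channel\\
Coding Theorems Based on Hash Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorems of Muramatsu and Miyake on Slepian-Wolf codes and broadcast channel codes built from ensembles with the strong hash property. The codes are unchanged, and the number of terminals is arbitrary. The hash property is used once, to bound the expected size of the bin that contains a given sequence. The decoding error of a broadcast receiver is reduced to a problem about one function by conditioning on all the other functions. As a consequence, the lower bound on the sum rate assumed in the original theorem can be dropped.
\end{abstract}

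\section{Introduction}

This paper gives a short, self-contained proof of the coding theorems of Muramatsu and Miyake \cite{MM10} for Slepian-Wolf source coding \cite{SW73} and broadcast channel coding \cite{C72}. These theorems say that every ensemble of functions with the strong hash property contains good codes. The property constrains only the probability that two sequences collide. It holds for random binning \cite{C75}, random matrices \cite{CSI82}, universal hash functions \cite{CW} and suitable sparse matrices \cite{HASH}\cite{MM10}. We prove Theorems 2 and 3 of \cite{MM10} together with their multi-terminal versions, Theorems 4 and 5.

The broadcast theorem is the harder one. Its rate region is due to Marton \cite{M79}, and short proofs of the achievability of this region are known \cite{EM81}\cite{OSRB}\cite{YAG13}\cite{LA18}. They use independent codewords, fully random binning or a Poisson process, and so prove a different statement. Hash ensembles are used again in \cite{MM18}, with stochastic encoders and decoders. For the deterministic code of \cite{MM10}, we know of no earlier proof other than the original one.

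The difficulty is that the decoding error for a fixed codeword may vanish arbitrarily slowly, while the encoder chooses among exponentially many candidates, using the same functions as the decoders. In \cite{MM10} this is handled for all receivers at once. The jointly typical set is cut down to $\kappa(n)$ times the total number of bins, for a carefully chosen sequence $\kappa(n)$, and a multi-domain saturation lemma is applied to what remains. To keep the sections of this smaller set under control, the sum rate is confined to a window of width $\e$.

We instead treat one receiver at a time, and condition on everything except the function and the vector with which that receiver decodes. The encoder then simply takes the first entry of a \emph{fixed list} that falls into a random bin of \emph{one function}. With high probability this entry comes early in the list, and a union bound over the early entries finishes the proof. The jointly typical set is never truncated, so the window and the inequalities that tie it to $\kappa(n)$ disappear. We also need no concatenated ensembles and no conditionally typical sets. One lemma, proved in a few lines, replaces Lemmas 1--7 of \cite{MM10}.

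The conditioning argument is the contribution of this paper. The other ingredients have precedents. Separating the large collision probabilities from the small ones and summing over subsets of terminals is the idea behind \cite[Lemmas 5--7]{MM10}. A union bound over an initial part of a list is used in \cite{MM10}, and related overcounting arguments appear in \cite{RSW14}. Applying Jensen's inequality to the reciprocal of a random sum, in place of a covering lemma, is the technique of Yassaee, Aref and Gohari \cite{YAG13}. The position of a selected point in an ordered list is also central to the work of Li and Anantharam \cite{LA18}.

\section{Definitions and Notations}

All alphabets are finite, logarithms are to base $2$, and limits are taken as the block length $n$ tends to infinity. The indicator of a statement is $\chi(\cdot)$. Let $\K\equiv\{1,\ldots,k\}$. For $\J\subset\K$, possibly empty or equal to $\K$, we write $\J^c\equiv\K\setminus\J$, $U_{\J}\equiv(U_j)_{j\in\J}$ and $\uu_{\J}\equiv(\uu_j)_{j\in\J}$, where $\uu_j\in\U_j^n$. We set $H(U_{\emptyset})\equiv0$. The distribution of $U$ and its memoryless extension are both denoted by $\mu_U$.

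For a set $\A$ of functions on $\U^n$, which need not be linear, $\im\A$ is the union of their images. The \emph{bins} of a function $A$ and of a tuple of functions $A_{\K}$ are
\[
\C_A(\ba)\equiv\{\uu:A\uu=\ba\},\qquad
\C_{A_{\K}}(\ba_{\K})\equiv\C_{A_1}(\ba_1)\times\cdots\times\C_{A_k}(\ba_k).
\]
We abbreviate $(A_j\uu_j)_{j\in\K}$ to $A_{\K}\uu_{\K}$. Random functions and random bin labels are written in sans serif.

For a nonempty set $\T\subset\U_1^n\times\cdots\times\U_k^n$, let $s_{\T}(\J)$ be the largest number of members of $\T$ that share the same $\uu_{\J}$. In particular, $s_{\T}(\emptyset)=|\T|$ and $s_{\T}(\K)=1$.

We regard $\uu_{\K}$ as a sequence of $n$ letters $u_{\K,1},\ldots,u_{\K,n}$ with empirical distribution $\nu_{\uu_{\K}}$. With $D$ denoting divergence, the typical set is
\[
\T_{U_{\K}}\equiv\{\uu_{\K}:D(\nu_{\uu_{\K}}\|\mu_{U_{\K}})<n^{-1/2}\}.
\]
The standard facts that we need about this set are stated and proved in Lemma~\ref{lem:typ} of the Appendix.

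\section{Strong $(\boldsymbol{\alpha},\boldsymbol{\beta})$-hash Property}

An \emph{ensemble} specifies, for each $n$, a set $\A$ of functions on $\U^n$ and a random member $\sfA$ of $\A$. The dependence on $n$ is suppressed.

\begin{df}[\cite{MM10}]
An ensemble has the \emph{strong hash property} if there are sequences $\alpha\to1$ and $\beta\to0$ such that, for every $\uu\in\U^n$,
\begin{equation}
\sum_{\substack{\vv\neq\uu:\\ \Pr(\sfA\vv=\sfA\uu)>\alpha/|\im\A|}}\Pr(\sfA\vv=\sfA\uu)\leq\beta.
\label{eq:hash}
\end{equation}
\end{df}

The next lemma is the only consequence of (\ref{eq:hash}) that we use. It is proved in Appendix~\ref{sec:proof-bin}.

\begin{lem}
\label{lem:bin}
For $j\in\K$, let $\sfA_j\in\A_j$ be drawn from an ensemble on $\U_j^n$ having the strong hash property with parameters $(\alpha_j,\beta_j)$, and let $\sfa_j$ be uniform on $\im\A_j$. Assume that these $2k$ random variables are independent. Put
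\[
M_j\equiv|\im\A_j|,\quad M_{\J}\equiv\prod_{j\in\J}M_j,\quad
\theta_j\equiv\max\{\alpha_j,1+\beta_j\},\quad \theta\equiv\prod_{j\in\K}\theta_j,
\]
so that $\theta\geq1$ and $\theta\to1$. Then, for every nonempty $\T\subset\U_1^n\times\cdots\times\U_k^n$ and every $\uu_{\K}\in\T$,
\begin{align}
\Pr\bigl(\C_{\sfA_{\K}}(\sfA_{\K}\uu_{\K})\text{ contains another member of }\T\bigr)
&\leq\theta\sum_{\J\subset\K}\frac{s_{\T}(\J)}{M_{\J^c}}-1,
\label{eq:collide}\\
\Pr\bigl(\C_{\sfA_{\K}}(\sfa_{\K})\text{ meets }\T\bigr)
&\geq\Biggl[\theta\sum_{\J\subset\K}\frac{M_{\J}\,s_{\T}(\J)}{|\T|}\Biggr]^{-1}.
\label{eq:hit}
\end{align}
\end{lem}

For a single function $\sfA_j$, the right sides of (\ref{eq:collide}) and (\ref{eq:hit}) are $\theta_j[1+|\T|/M_j]-1$ and $1/(\theta_j[1+M_j/|\T|])$, respectively.

\section{Slepian-Wolf Source Coding}

Let $X_{\K}$ be a stationary memoryless source with $k$ components. Given functions $A_j:\X_j^n\to\im\A_j$, the $j$-th encoder sends $\ba_j\equiv A_j\xx_j$, and the decoder outputs
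\[
\arg\min_{\xx'_{\K}\in\C_{A_{\K}}(\ba_{\K})}D(\nu_{\xx'_{\K}}\|\mu_{X_{\K}}),
\]
with ties broken arbitrarily. Let $\Error(A_{\K})$ be the probability that this output differs from the source sequence. The following theorem is proved in Section~\ref{sec:proof-sw}.

\begin{thm}
\label{thm:sw}
Suppose that the $k$ ensembles have the strong hash property, that $\frac1n\log|\im\A_j|\to R_j$, and that
\begin{equation}
\sum_{j\in\J}R_j>H(X_{\J}|X_{\J^c})\quad\text{for all nonempty }\J\subset\K.
\label{eq:sw}
\end{equation}
Then, for every $\delta>0$ and all large $n$, there are functions $A_j\in\A_j$ with $\Error(A_{\K})<\delta$.
\end{thm}

This is \cite[Theorem 4]{MM10}, and for $k=2$ it is \cite[Theorem 2]{MM10}. The word ``strong'' is omitted from the statements of Theorems 4 and 5 there, but their proofs rest on \cite[Lemma 7]{MM10}, which assumes (\ref{eq:hash}).

\section{Broadcast Channel Coding}

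Let $\mu_{Y_{\K}|X}$ be a stationary memoryless channel with $k$ receivers. Fix $\mu_{U_{\K}}$ and $\mu_{X|U_{\K}}$, and let $(U_{\K},X,Y_{\K})$ have the distribution $\mu_{U_{\K}}\mu_{X|U_{\K}}\mu_{Y_{\K}|X}$. The case $X=f(U_{\K})$ is included and gives a deterministic encoder.

We recall the code of \cite{MM10}. It is specified by functions $A_j:\U_j^n\to\im\A_j$ and $A'_j:\U_j^n\to\im\A'_j$ and by vectors $\ba_j\in\im\A_j$, for $j\in\K$. The messages $\mm_j$ are independent and uniform on $\im\A'_j$. Among the tuples $\uu_{\K}$ that satisfy the $2k$ constraints
\begin{equation}
A_j\uu_j=\ba_j,\qquad A'_j\uu_j=\mm_j\qquad(j\in\K),
\label{eq:constraints}
\end{equation}
the encoder selects one that minimizes $D(\nu_{\uu_{\K}}\|\mu_{U_{\K}})$. It applies $\mu_{X|U_{\K}}$ to this tuple letter by letter and transmits the result. If no tuple satisfies (\ref{eq:constraints}), it transmits an arbitrary input. The $j$-th receiver computes
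\[
g_{A_j}(\ba_j|\yy_j)\equiv\arg\max_{\uu'\in\C_{A_j}(\ba_j)}\mu_{U_j|Y_j}(\uu'|\yy_j)
\]
and outputs $A'_jg_{A_j}(\ba_j|\yy_j)$. Let $\Error(A_{\K},A'_{\K},\ba_{\K})$ be the probability that some receiver outputs a wrong message.

Ties at the receivers are broken arbitrarily. Ties at the encoder are broken by any order fixed in advance. Thus all tuples are arranged once and for all in an order of nondecreasing divergence, and the encoder selects the first one that satisfies (\ref{eq:constraints}). The following theorem is proved in Section~\ref{sec:proof-bc}.

\begin{thm}
\label{thm:bc}
Suppose that the $2k$ ensembles have the strong hash property, that $\frac1n\log|\im\A_j|\to r_j$ and $\frac1n\log|\im\A'_j|\to R_j$, and that
\begin{align}
r_j&>H(U_j|Y_j)&&\text{for all }j\in\K,
\label{eq:r}\\
\sum_{j\in\J}[r_j+R_j]&<H(U_{\J})&&\text{for all nonempty }\J\subset\K.
\label{eq:rR}
\end{align}
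Then, for every $\delta>0$ and all large $n$, there are $A_j\in\A_j$, $A'_j\in\A'_j$ and $\ba_j\in\im\A_j$ such that $\Error(A_{\K},A'_{\K},\ba_{\K})<\delta$. The rate of the $j$-th message exceeds $R_j-\delta$.
\end{thm}

\begin{rem}
Theorem 5 of \cite{MM10} assumes (\ref{eq:r}) and, for some $\e>0$,
\begin{equation}
\sum_{j\in\J}[r_j+R_j]<H(U_{\J})-\e\quad(\emptyset\neq\J\subsetneq\K),\qquad
H(U_{\K})-\e<\sum_{j\in\K}[r_j+R_j]<H(U_{\K}).
\label{eq:window}
\end{equation}
Theorem 3 of \cite{MM10} is the case $k=2$, $X=f(U_1,U_2)$, where $(U_1,U_2,Y_1,Y_2)$ is called $(U,V,Y,Z)$ and $(A_1,A'_1,A_2,A'_2)$ is called $(A,A',B,B')$. Since (\ref{eq:window}) implies (\ref{eq:rR}), Theorem~\ref{thm:bc} contains both results. It is strictly more general: for $k=2$, (\ref{eq:window}) forces $I(U_1;U_2)>\e$, and so excludes independent $U_1$ and $U_2$.
\end{rem}

\begin{rem}
Taking $r_j$ slightly above $H(U_j|Y_j)$, we can meet (\ref{eq:r}) and (\ref{eq:rR}) whenever $\sum_{j\in\J}R_j<H(U_{\J})-\sum_{j\in\J}H(U_j|Y_j)$ for all nonempty $\J$. For $k=2$ these are Marton's conditions
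\[
R_1<I(U_1;Y_1),\quad R_2<I(U_2;Y_2),\quad R_1+R_2<I(U_1;Y_1)+I(U_2;Y_2)-I(U_1;U_2).
\]
\end{rem}

\begin{rem}
No rule for ties is specified in \cite{MM10}, but the proof there also relies on one. It lists the typical tuples by divergence, and takes the encoder to select from a given initial part of this list whenever it can.
\end{rem}

\section{Proof of Theorems}

We draw all functions independently from their ensembles and all vectors $\sfa_j$ independently and uniformly. It suffices to show that the expected error probability tends to $0$.

\subsection{Proof of Theorem~\ref{thm:sw}}
\label{sec:proof-sw}

Let $\T\equiv\T_{X_{\K}}$. Every member of $\T$ has smaller divergence than every non-member. Hence the decoder succeeds if the source sequence is the only member of $\T$ in its bin. In (\ref{eq:collide}) the term $\J=\K$ equals $1$, and Lemma~\ref{lem:typ}(c) bounds the other terms. This gives
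\[
E[\Error(\sfA_{\K})]\leq[1-\mu_{X_{\K}}(\T)]+[\theta-1]
+\theta\sum_{\J\subsetneq\K}2^{-n\left[\sum_{j\in\J^c}R_j-H(X_{\J^c}|X_{\J})-o(1)\right]}.
\]
The right side tends to $0$ by Lemma~\ref{lem:typ}(a) and (\ref{eq:sw}). \eop

\subsection{Proof of Theorem~\ref{thm:bc}}
\label{sec:proof-bc}

Let $\T\equiv\T_{U_{\K}}$, and let $\sfm_j$ denote the random messages. Let $\cS$ be the event that some member of $\T$ satisfies (\ref{eq:constraints}). On $\cS$ the encoder selects the first such member, because $\T$ precedes its complement in the order. Let $\E_j$ be the event that $\cS$ occurs and $g_{\sfA_j}(\sfa_j|\YY_j)$ differs from the $j$-th component of the selected tuple. If receiver $j$ recovers this component, it outputs the right message by (\ref{eq:constraints}). Therefore
\begin{equation}
E[\Error(\sfA_{\K},\sfA'_{\K},\sfa_{\K})]\leq\Pr(\cS^c)+\sum_{j\in\K}\Pr(\E_j).
\label{eq:split}
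\end{equation}

\medskip\noindent\emph{Step 1: The encoder finds a typical tuple.}
Apply (\ref{eq:hit}) to the $2k$ functions $\sfA_1,\sfA'_1,\ldots,\sfA_k,\sfA'_k$, the labels $\sfa_1,\sfm_1,\ldots,\sfa_k,\sfm_k$, and the set
\[
\{(\uu_1,\uu_1,\ldots,\uu_k,\uu_k):\uu_{\K}\in\T\}.
\]
The left side is then $\Pr(\cS)$. The sum on the right runs over the subsets $\cP$ of the $2k$ positions, and the empty subset contributes $1$. For nonempty $\cP$, let $\J$ be the set of receivers that have a position in $\cP$. Fixing the components in $\cP$ is the same as fixing $\uu_{\J}$. So, by Lemma~\ref{lem:typ}(c), the contribution of $\cP$ is at most
\[
\frac{s_{\T}(\J)}{|\T|}\prod_{j\in\J}|\im\A_j||\im\A'_j|
\leq2^{-n\left[H(U_{\J})-\sum_{j\in\J}[r_j+R_j]-o(1)\right]},
\]
which tends to $0$ by (\ref{eq:rR}). Hence $\Pr(\cS)\to1$.

\medskip\noindent\emph{Step 2: A tuple fixed in advance is decoded correctly.}
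Fix $j$ from now on, and let $M_j$ and $\theta_j$ refer to the ensemble of $\sfA_j$. For $A\in\A_j$ and $\uu_{\K}\in\T$, let $e(A,\uu_{\K})$ be the probability that $g_A(A\uu_j|\YY_j)\neq\uu_j$ when $\uu_{\K}$ is sent through $\mu_{X|U_{\K}}$ and the channel. We claim that
\begin{equation}
\bar e\equiv\max_{\uu_{\K}\in\T}E[e(\sfA_j,\uu_{\K})]\to0.
\label{eq:fixed}
\end{equation}
By (\ref{eq:r}) we can choose $\rho$ with $H(U_j|Y_j)<\rho<r_j$. The set $\G(\yy)\equiv\{\uu':\mu_{U_j|Y_j}(\uu'|\yy)\geq2^{-n\rho}\}$ has at most $2^{n\rho}$ members. If $\uu_j\in\G(\yy)$ and the receiver errs, then the bin of $\uu_j$ contains another member of $\G(\yy)$. Since $\uu_{\K}$ is fixed, $\YY_j$ is independent of $\sfA_j$, and (\ref{eq:collide}) for one function gives
\[
E[e(\sfA_j,\uu_{\K})]\leq\Pr\bigl(-\log\mu_{U_j|Y_j}(\uu_j|\YY_j)>n\rho\bigr)+\theta_j\bigl[1+2^{n\rho}/M_j\bigr]-1.
\]
The last two terms together tend to $0$. The letters of $\uu_{\K}$ lie in the support of $\mu_{U_{\K}}$, so $-\log\mu_{U_j|Y_j}(\uu_j|\YY_j)$ is a sum of $n$ independent terms, almost surely bounded by a constant. Its mean is $\sum_i\phi(u_{\K,i})$, where
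\[
\phi(u)\equiv E\bigl[-\log\mu_{U_j|Y_j}(U_j|Y_j)\bigm|U_{\K}=u\bigr].
\]
By Lemma~\ref{lem:typ}(b), this mean is $n[H(U_j|Y_j)+o(1)]$ uniformly on $\T$. Chebyshev's inequality now gives (\ref{eq:fixed}).

\medskip\noindent\emph{Step 3: The selected tuple is decoded correctly.}
Condition on all functions, vectors and messages except $\sfA_j$ and $\sfa_j$. This does not change the distribution of $(\sfA_j,\sfa_j)$, and it fixes all the constraints in (\ref{eq:constraints}) except $\sfA_j\uu_j=\sfa_j$.

List, in the encoder's order, the members of $\T$ that satisfy the $2k-1$ fixed constraints. Delete every tuple whose $j$-th component has appeared earlier in the list. A deleted tuple is never selected, because an earlier tuple with the same $j$-th component satisfies the remaining constraint whenever it does. We obtain a fixed list
\[
\vv^{(1)}_{\K},\ldots,\vv^{(\ell)}_{\K}\in\T\qquad(\ell\geq0)
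\]
with distinct $j$-th components. The event $\cS$ occurs exactly when $\sfA_j\vv^{(i)}_j=\sfa_j$ for some $i$, and the encoder then selects the entry with the least such $i$.

Let $L$ be a positive integer. If an entry with $i>LM_j$ is selected, then the bin $\C_{\sfA_j}(\sfa_j)$ misses the $LM_j$ distinct sequences $\vv^{(1)}_j,\ldots,\vv^{(LM_j)}_j$. By (\ref{eq:hit}) for one function, this has probability at most $1-1/(\theta_j[1+1/L])$.

For each $i\leq\min\{\ell,LM_j\}$, the probability that entry $i$ is selected and $\E_j$ occurs is at most
\[
E\Bigl[\chi\bigl(\sfA_j\vv^{(i)}_j=\sfa_j\bigr)\,e\bigl(\sfA_j,\vv^{(i)}_{\K}\bigr)\Bigr]
=\frac{E\bigl[e\bigl(\sfA_j,\vv^{(i)}_{\K}\bigr)\bigr]}{M_j}\leq\frac{\bar e}{M_j},
\]
because $\sfa_j$ is uniform and independent of $\sfA_j$. Neither bound depends on the values on which we conditioned. Adding them, we obtain
\[
\Pr(\E_j)\leq1-\frac{1}{\theta_j[1+1/L]}+L\bar e.
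\]
By (\ref{eq:fixed}), the right side tends to $1/(L+1)$. Since $L$ is arbitrary, $\Pr(\E_j)\to0$.

Together with Step 1, this shows that the right side of (\ref{eq:split}) tends to $0$. The assertion about the rates follows from $\frac1n\log|\im\A'_j|\to R_j$. \eop

\section{Conclusion}

The Slepian-Wolf and broadcast channel coding theorems of \cite{MM10} were derived from one estimate of the expected size of a bin. For the broadcast channel, the receivers need to be considered jointly only to show that a typical tuple is available. The decoding error of each receiver is controlled by its own function alone. This separation shortens the proof and removes the lower bound on the sum rate.

\appendix

\subsection{Proof of Lemma~\ref{lem:bin}}
\label{sec:proof-bin}

For $\uu_{\K}\in\T$, let $N(\uu_{\K})\geq1$ be the number of members of $\T$ in the bin of $\uu_{\K}$. Fix $\uu_{\K}$ and put $p_j(\vv)\equiv\Pr(\sfA_j\vv=\sfA_j\uu_j)$. Let $w_j(\vv)\equiv p_j(\vv)/\theta_j$ if $\vv=\uu_j$ or $p_j(\vv)>\alpha_j/M_j$, and let $w_j(\vv)\equiv0$ otherwise. By (\ref{eq:hash}) and the definition of $\theta_j$,
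\[
\sum_{\vv}w_j(\vv)\leq1,\qquad p_j(\vv)\leq\theta_j\Bigl[\frac1{M_j}+w_j(\vv)\Bigr].
\]
Using independence and expanding the product, we get
\begin{equation}
E[N(\uu_{\K})]=\sum_{\vv_{\K}\in\T}\prod_{j\in\K}p_j(\vv_j)
\leq\theta\sum_{\J\subset\K}\frac1{M_{\J^c}}\sum_{\vv_{\K}\in\T}\prod_{j\in\J}w_j(\vv_j)
\leq\theta\sum_{\J\subset\K}\frac{s_{\T}(\J)}{M_{\J^c}}.
\label{eq:mean}
\end{equation}
The last step holds because each value of $\vv_{\J}$ occurs at most $s_{\T}(\J)$ times in $\T$. Now (\ref{eq:collide}) follows from $\Pr(N\geq2)\leq E[N]-1$.

In a bin that meets $\T$, the numbers $1/N(\uu_{\K})$ of its members in $\T$ add up to $1$. So exactly $\sum_{\uu_{\K}\in\T}1/N(\uu_{\K})$ of the $M_{\K}$ bins meet $\T$. By Jensen's inequality,
\[
\Pr\bigl(\C_{\sfA_{\K}}(\sfa_{\K})\text{ meets }\T\bigr)
=\frac1{M_{\K}}\sum_{\uu_{\K}\in\T}E\Bigl[\frac1{N(\uu_{\K})}\Bigr]
\geq\frac1{M_{\K}}\sum_{\uu_{\K}\in\T}\frac1{E[N(\uu_{\K})]}.
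\]
Substituting (\ref{eq:mean}) gives (\ref{eq:hit}). \eop

\subsection{Typical Sequences}

\begin{lem}
\label{lem:typ}
The set $\T\equiv\T_{U_{\K}}$ has the following properties.
\begin{itemize}
\item[(a)] $\mu_{U_{\K}}(\T)\to1$.
\item[(b)] All letters of members of $\T$ lie in the support of $\mu_{U_{\K}}$. For every real function $\phi$ on this support, $\frac1n\sum_i\phi(u_{\K,i})\to E[\phi(U_{\K})]$ uniformly over $\uu_{\K}\in\T$.
\item[(c)] $|\T|\geq2^{n[H(U_{\K})-o(1)]}$, and $s_{\T}(\J)\leq2^{n[H(U_{\K})-H(U_{\J})+o(1)]}$ for all $\J\subset\K$.
\end{itemize}
\end{lem}

\noindent\emph{Proof:}
Write $\mu\equiv\mu_{U_{\K}}$, and let $\nu$ be the empirical distribution of $n$ independent samples from $\mu$. The inequality $\ln x\leq x-1$ gives $D(\nu\|\mu)\leq\frac1{\ln2}\sum_u[\nu(u)-\mu(u)]^2/\mu(u)$, where $u$ runs over the support. The expectation of this bound is $O(1/n)$, so (a) follows from Markov's inequality.

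Finite divergence implies the first part of (b). The second part follows from Pinsker's inequality $\|\nu-\mu\|_1^2\leq2\ln2\cdot D(\nu\|\mu)$.

Taking $\phi=-\log\mu_{U_{\J}}$ in (b), we get $\mu_{U_{\J}}(\uu_{\J})=2^{-n[H(U_{\J})+o(1)]}$ uniformly on $\T$. The case $\J=\K$ and (a) give the bound on $|\T|$. The members of $\T$ with a given $\uu_{\J}$ have total probability at most $\mu_{U_{\J}}(\uu_{\J})$, and each has probability $2^{-n[H(U_{\K})+o(1)]}$. This gives the bound on $s_{\T}(\J)$. \eop

\end{document}
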